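\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Wmax}{\overline W}
\newcommand{\Wmin}{\underline W}
\allowdisplaybreaks

\title{Tight Bounds for Flowtree Nearest Neighbor Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flowtree is a fast algorithm for nearest neighbor search in the Wasserstein-$1$ distance. It routes mass greedily on a randomly shifted quadtree and prices the flow in the ground metric. For uniform distributions on $s$ points of $\ell_1$, its approximation factor was first bounded by $O(\log^2 s)$, and later by $\widetilde O(\log s)$ for a tree with independent splits.

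We prove that the factor is $\Theta(\log s)$. The upper bound holds for the original quadtree, with arbitrary masses and arbitrary tie-breaking, and depends only on the support size of the query. In $\ell_p^d$ the factor is $\Theta(d^{1-1/p}\log s)$, and in Euclidean space a Gaussian projection reduces it to $\Theta(\log s)$. Changing the tree gains little: every random binary tree loses $\Omega(\log s)$ in $\ell_1$ and $\Omega(\log s/\log\log s)$ in the plane, even with optimal tie-breaking.
\end{abstract}

\section{Introduction}

Let $X$ be a finite subset of $\R^d$, equipped with a norm. A \emph{flow} between distributions $\mu,\nu$ on $X$ is a distribution $f$ on $X\times X$ with marginals $\mu$ and $\nu$. The Wasserstein-$1$ distance is the least cost of a flow:
\[
 W_1(\mu,\nu)=\min_f\sum_{x,y\in X}f(x,y)\norm{x-y}.
\]
In nearest neighbor search, we preprocess a dataset of distributions $\mu_1,\ldots,\mu_n$ and then receive a query $\nu$. An answer $\mu_i$ is \emph{$c$-approximate} if $W_1(\mu_i,\nu)\le c\min_jW_1(\mu_j,\nu)$.

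The Flowtree algorithm of Backurs, Dong, Indyk, Razenshteyn and Wagner~\cite{BDIRW} builds one random quadtree on $X$. For each $i$, it finds a flow between $\mu_i$ and $\nu$ that is optimal on the tree, and it returns the $\mu_i$ whose flow is cheapest in the ground norm. Each flow takes time linear in the support sizes, and the experiments in~\cite{BDIRW} show accuracy close to that of quadratic-time methods. This paper determines the worst-case approximation factor of Flowtree up to a constant.

\subsection{Prior work}

The use of random trees for $W_1$ goes back to Charikar~\cite{Cha} and Indyk and Thaper~\cite{IT}, and in high dimension to Andoni, Indyk and Krauthgamer~\cite{AIK}. Suppose all supports have size at most $s$, and let $\Phi$ be the coordinate range when the minimum distance in $X$ is $1$. The analysis in~\cite{BDIRW} gives Flowtree an approximation factor of $O(\log s\log(d\Phi))$ in general, and $O(\log^2s)$ for uniform or nearly uniform distributions. That paper poses the problem for the Euclidean norm, but its proofs use the $\ell_1$ norm. We will see that the distinction matters.

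The best previous bound is due to Chen, Jayaram, Levi and Waingarten~\cite{CJLW}. For two multisets of size $s$ they obtain $\widetilde O(\log s)$, where the tilde hides $\log\log s$ factors. They first embed the points into a Hamming cube, and then use a tree in which every node samples fresh coordinates. They describe the approximation as $\widetilde\Theta(\log s)$, and we do not claim that a logarithmic loss is by itself new.

Jayaram, Waingarten and Zhang~\cite{JWZ} extended that approach to $\widetilde O(\log s)$-approximate search in time sublinear in $n$. Optimal tree embeddings of the ground set~\cite{FRT,GJK} have distortion $O(\log|X|)$, which may be much larger than $\log s$. Teshigawara et al.~\cite{TOKN} run Flowtree on a kd-tree, with a bound that depends polynomially on $d$. Algorithms that spend more time per pair achieve better approximations (see, e.g.,~\cite{BCJW}); our subject is the accuracy of Flowtree itself.

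\subsection{Our results}

\paragraph{Upper bounds.}
In $\ell_1$, Flowtree returns an $O(\delta^{-1}\log s)$-approximate nearest neighbor with probability $1-\delta$. Here $s\geq2$ bounds the support size of the \emph{query alone}. The masses are arbitrary, the dataset distributions may have any support size, and there is no dependence on $n$, $d$ or $\Phi$. The same holds for the Euclidean norm if the tree is built after a Gaussian projection to $O(\log s)$ dimensions.

\paragraph{Lower bounds.}
The bound is tight in both $s$ and $\delta$, already on the real line. In $\ell_p^d$, the factor at constant success probability is $\Theta(d^{1-1/p}\log s)$. Thus the Euclidean guarantee fails without the projection, and with it the factor is $\Theta(\log s)$. All of our lower bounds hold for the best choice among tree-optimal flows.

\paragraph{Other trees.}
Any distribution over binary trees on the ground set, such as a random kd-tree, loses $\Omega(\log s)$ in $\ell_1$ and $\Omega(\log s/\log\log s)$ in the Euclidean plane.

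\paragraph{Techniques.}
We start as in~\cite{CJLW}. The flow does not depend on the edge weights of the tree, so the analysis may choose weights adapted to the input. This reduces the problem to bounding average distances within cells. We adapt the weights to the query only, in the spirit of terminal embeddings~\cite{EFN}.

We then charge the average distance in a cell to the growth of the expected logarithm of the number of query points in it. The charges telescope over the levels. Telescoping logarithms are familiar from~\cite{FRT}, and tight logarithmic bounds for independent random cuts are known in explainable clustering~\cite{GPSY,MS}. In a shifted quadtree, however, a cell determines all of its descendants, so no randomness remains as we descend. Our main new step (Lemma~\ref{lem:box}) uses the fact that only the marginal law of each level matters. We couple two levels in a different way, so that half of the coordinates are resampled and the cells are still nested.

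\section{Preliminaries: Quadtree and Flowtree}

\paragraph{Quadtree.}
Translate $X$ into $[0,\Phi]^d$, where $\Phi=2^L$ is a power of two that is at least the $\ell_1$ diameter of $X$.\footnote{In~\cite{BDIRW}, $\Phi$ only has to bound the coordinates. Our choice adds $O(\log(2d))$ levels, so the running time bounds there are unchanged. Some such requirement is needed: for $X=\{0,1\}^d$ and $\Phi=1$, the tree is a star.} Draw a single shift $\sigma$ uniformly from $[0,\Phi]^d$. For an integer $k\le L$, the \emph{cells} of level $k$ are the cubes $\sigma+2^k(z+[0,1)^d)$ with $z\in\Z^d$. The root is the cell $\sigma+[-\Phi,\Phi)^d$, at level $L+1$. The quadtree consists of the cells that meet $X$, and a cell with just one point of $X$ is a leaf.

Write $Q_k(x)$ for the level-$k$ cell of $x$. For $k\le L$, the probability that $Q_k(x)=Q_k(y)$ is $\prod_i\max\{0,1-|x_i-y_i|/2^k\}$. Hence
\begin{equation}\label{eq:collide}
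 1-\norm{x-y}_1/2^k\le\Pr[Q_k(x)=Q_k(y)]\le\exp(-\norm{x-y}_1/2^k).
\end{equation}

\paragraph{Flowtree.}
Consider any rooted tree with leaf set $X$, and identify a node with the set of leaves below it. Every flow moves at least $|\mu(J)-\nu(J)|$ mass between a node $J$ and its complement. Call a flow \emph{greedy} if equality holds at every node. Equivalently, mass crosses the boundary of each node in one direction only. Matching mass bottom-up produces a greedy flow. So, for any positive edge weights, the optimal flows on the tree are exactly the greedy flows.

Let $\Wmin(\mu,\nu)$ and $\Wmax(\mu,\nu)$ be the least and the greatest cost of a greedy flow in the ground norm. However ties are broken, the Flowtree estimate $\widetilde W_1$ satisfies
\[
 W_1\le\Wmin\le\widetilde W_1\le\Wmax.
\]

\section{Worst-case bounds for Flowtree}

This section states the results. The proofs are in Appendix~\ref{app}.

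\subsection{Upper bounds}

Let $\alpha(s)=4+96\ln(s+1)$. We have not optimized the constants.

\begin{theorem}[Flowtree upper bound]\label{thm:main}
Let the ground norm be $\ell_1$, and let $\nu$ have support size at most $s$. Then every distribution $\mu$ on $X$ satisfies
\[
 \E\,\Wmax(\mu,\nu)\le\alpha(s)\,W_1(\mu,\nu).
\]
For every dataset and every $\delta\in(0,1)$, Flowtree returns an $(\alpha(s)/\delta)$-approximate nearest neighbor of $\nu$ with probability at least $1-\delta$.
\end{theorem}

The proof gives a more general inequality. For arbitrary $\mu,\nu$, and any distribution $\omega$ on at most $s$ points of $X$,
\begin{equation}\label{eq:general}
 \E\,\Wmax(\mu,\nu)\le\alpha(s)\bigl(W_1(\mu,\omega)+W_1(\nu,\omega)\bigr).
\end{equation}
So a query of any support size has approximation factor $3\alpha(s)/\delta$, provided some $s$-point distribution is as close to it as its nearest neighbor.

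\begin{theorem}[Euclidean upper bound]\label{thm:euclid}
Let the ground norm be $\ell_2$. Let $G$ be a $D\times d$ matrix of independent standard Gaussians, where $D\ge\max\{4,\log_2s\}$. Build the quadtree on $GX$, and price flows by the Euclidean distances in $X$. Then Theorem~\ref{thm:main} and inequality~\eqref{eq:general} hold with $16\alpha(s)$ in place of $\alpha(s)$.
\end{theorem}

\subsection{Lower bounds}

We say that Flowtree \emph{loses a factor $R$} on a pair $\mu\ne\nu$ if $\Wmin(\mu,\nu)\ge R\,W_1(\mu,\nu)$. Such a loss carries over to search, for any kind of tree.

\begin{lemma}\label{lem:decoy}
Suppose Flowtree loses a factor $R$ on $\mu,\nu$ with probability at least $\delta>0$. Then there is a distribution $\mu'$ on $X$, with at most one more support point than $\nu$, such that $W_1(\mu',\nu)=\frac R2W_1(\mu,\nu)$, and Flowtree answers the query $\nu$ on the dataset $\{\mu,\mu'\}$ by $\mu'$ with probability at least $\delta$.
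\end{lemma}

The first lower bound matches Theorem~\ref{thm:main} in both parameters.

\begin{theorem}[Flowtree lower bound]\label{thm:line}
For every $s\ge48$ and $\delta\in(0,1)$, there are two uniform distributions, each on at most $s$ points of $\R$, on which Flowtree loses a factor $\Omega(\delta^{-1}\log s)$ with probability at least $\delta$.
\end{theorem}

Since $\norm z_p\le\norm z_1\le d^{1-1/p}\norm z_p$, Theorem~\ref{thm:main} holds in $\ell_p^d$ with $d^{1-1/p}\alpha(s)$ in place of $\alpha(s)$. The next theorem shows that this bound and Theorem~\ref{thm:euclid} are both tight at constant success probability. From here on, ``large $s$'' means that $s$ exceeds an absolute constant.

\begin{theorem}[Other norms and projections]\label{thm:lp}
For large $s$, each of the following holds with probability at least $0.9$ for some pair of uniform distributions of support size at most $s$.
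\begin{enumerate}
\item[(a)] In $\ell_p^d$, for any $d\ge1$ and $p\in[1,\infty]$, Flowtree loses a factor $\Omega(d^{1-1/p}\log s)$.
\item[(b)] Let $X=\{e_1,2e_1,\ldots,(s+1)e_1\}$, and build the quadtree on $GX$, for any random linear map $G$ with $Ge_1\neq0$. Then Flowtree loses a factor $\Omega(\log s)$.
\end{enumerate}
\end{theorem}

\subsection{Other trees}

We now replace the quadtree by an arbitrary random tree. Its distribution may depend on $X$ and $s$, but not on $\mu$ and $\nu$.

\begin{theorem}[Lower bound for general trees in $\ell_1$]\label{thm:cube}
Let $s$ be large, and let $X=\{0,1\}^d$ with $d=\lceil40\log_2s\rceil$ and the $\ell_1$ norm. For every random tree on $X$ with at most $s^{1/8}$ children per node, there is a pair of support size at most $s$ on which Flowtree loses a factor $\Omega(\log s)$ with probability at least $0.9$.
\end{theorem}

A degree bound is necessary here, since on a star $\Wmin=W_1$.

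\begin{theorem}[Lower bound for binary trees in the plane]\label{thm:plane}
For large $s$ there is a finite subset $X$ of the Euclidean plane with the following property. For every random binary tree on $X$, there is a pair of support size at most $s$ on which Flowtree loses a factor $\Omega(\log s/\log\log s)$ with probability greater than $0.01$.
\end{theorem}

We do not know whether the $\log\log s$ factor in Theorem~\ref{thm:plane} can be removed. The proof of Theorem~\ref{thm:cube} uses expansion in the cube, as do the embedding and sketching lower bounds of~\cite{KN,AIK}. The proof of Theorem~\ref{thm:plane} tests the tree on a random line, an idea used for universal traveling salesman tours in~\cite{HKL}.

\appendix

\section{Proofs}\label{app}

\subsection{Average Distances in Cells}

Fix a nonempty set $S\subseteq X$ of at most $s$ points. For a point $x$ and a box $B$, let $r(x,B)$ be the average of $\norm{c-x}_1$ over $c\in S\cap B$, or $0$ if $S\cap B$ is empty.

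When we condition on two points being separated in coordinate $i$, the $i$th side of their cells is no longer uniformly shifted. The following lemma therefore allows one side to be fixed.

\begin{lemma}\label{lem:box}
Fix $x\in\R^d$, a coordinate $i$, and intervals $I_{k_0}\subset I_{k_0+1}\subset\cdots$ containing $x_i$, where $I_k$ has length $2^k$. Let $U_j$, $j\ne i$, be independent and uniform in $[0,1)$. Let $B_k$ be the box with $i$th side $I_k$ and $j$th side $x_j+2^k[-U_j,1-U_j)$ for $j\ne i$. Then
\[
 \sum_{k\ge k_0}2^{-k}\,\E\,r(x,B_k)\le12\ln(s+1).
\]
\end{lemma}

\begin{proof}
Translate so that $x=0$. Let $S^+$ be the multiset obtained by adding a copy of $0$ to $S$, and let $N_k=|S^+\cap B_k|$. Then $1\le N_k\le s+1$. Put
\[
 a_k=\frac1{N_k}\sum_{c\in S^+\cap B_k}|c_i|,\qquad
 b_k=\frac1{N_k}\sum_{c\in S^+\cap B_k}\ \sum_{j\ne i}|c_j|.
\]
Adding one point at most doubles the size of a nonempty set, so $r(0,B_k)\le2(a_k+b_k)$.

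\emph{The fixed coordinate.} Set $a_{k_0-1}=0$ and $N_{k_0-1}=1$. The boxes are nested, and $|c_i|\le2^k$ on $B_k$. Hence
\[
 a_k\le a_{k-1}+2^k(1-N_{k-1}/N_k)\le a_{k-1}+2^k\ln(N_k/N_{k-1}).
\]
It follows that
\begin{equation}\label{eq:a}
 \sum_{k\ge k_0}2^{-k}a_k\le\sum_{m\ge k_0}\ln\frac{N_m}{N_{m-1}}\sum_{k\ge m}2^{m-k}\le2\ln(s+1).
\end{equation}

\emph{The random coordinates.} Fix $k$. We construct a box $B'\supseteq B_k$ with the same law as $B_{k+2}$. Let $\Gamma$ be a uniformly random subset of the coordinates other than $i$, independent of the $U_j$. Using fresh independent randomness for each $j\ne i$, define $V_j$ as follows.
\begin{itemize}
\item If $j\in\Gamma$, then $V_j$ is uniform in $[1,3)$.
\item If $j\notin\Gamma$, then $V_j$ is $U_j$ or $U_j+3$, with equal probability.
\end{itemize}
The $V_j$ are independent and uniform in $[0,4)$. In both cases $[-U_j,1-U_j)\subseteq[-V_j,4-V_j)$. Let $B'$ have $i$th side $I_{k+2}$ and $j$th side $2^k[-V_j,4-V_j)$. It has both required properties.

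Write $\norm c_\Gamma=\sum_{j\in\Gamma}|c_j|$. Given $(\Gamma,V)$, the box $B'$ is fixed, while the $U_j$ with $j\in\Gamma$ are still independent and uniform. So every point $c$ satisfies
\[
 \Pr[c\in B_k\mid\Gamma,V]\le\mathbf1\{c\in B'\}\prod_{j\in\Gamma}\max\{0,1-|c_j|/2^k\}
 \le\mathbf1\{c\in B'\}\,e^{-\norm c_\Gamma/2^k}.
\]
Thus $Z=\sum_{c\in S^+\cap B_k}e^{\norm c_\Gamma/2^k}$ has $\E[Z\mid\Gamma,V]\le|S^+\cap B'|$. By Jensen's inequality, $\E\ln Z\le\E\ln N_{k+2}$. Concavity of the logarithm also gives, for every outcome,
\[
 \frac1{N_k}\sum_{c\in S^+\cap B_k}\frac{\norm c_\Gamma}{2^k}\le\ln Z-\ln N_k.
\]
Since $\Gamma$ is independent of $B_k$, the left side has expectation $2^{-k-1}\E b_k$. Therefore
\[
 2^{-k}\,\E b_k\le2\,(\E\ln N_{k+2}-\E\ln N_k).
\]
The right side telescopes, so $\sum_k2^{-k}\E b_k\le4\ln(s+1)$. Adding~\eqref{eq:a} and doubling proves the lemma.
\end{proof}

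For $x,y\in X$, define
\[
 P(x,y)=\sum_{k\le L+1}r(x,Q_k(x))\cdot\mathbf1\{Q_{k-1}(x)\ne Q_{k-1}(y)\}.
\]
This is one side of the ``inspector payment'' of~\cite{CJLW}, with averages taken over $S$.

\begin{lemma}\label{lem:pay}
For all $x,y\in X$, we have $\E P(x,y)\le\frac14\alpha(s)\norm{x-y}_1$.
\end{lemma}

\begin{proof}
At the root, $r(x,Q_{L+1}(x))\le\Phi$. By~\eqref{eq:collide}, the term $k=L+1$ has expectation at most $\norm{x-y}_1$.

For $k\le L$, let $E_{k,i}$ be the event that $x_i$ and $y_i$ lie in different intervals of the level-$(k-1)$ grid in coordinate $i$. The indicator in $P(x,y)$ is at most $\sum_i\mathbf1\{E_{k,i}\}$. Fix $i$ with $x_i<y_i$. The case $x_i>y_i$ is symmetric, and if $x_i=y_i$ the event never occurs.

Let $u$ be the right endpoint of the level-$(k-1)$ interval containing $x_i$. It is uniform in $(x_i,x_i+2^{k-1}]$, and $E_{k,i}$ is the event $u\le y_i$. Given $u$, the $i$th side of $Q_k(x)$ is one of
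\[
 I^{u,1}_k=[u-2^k,u),\qquad I^{u,2}_k=[u-2^{k-1},u+2^{k-1}),
\]
each with probability $1/2$. The other sides are independent of this one and uniformly shifted. Let $B_k^{u,1}$ and $B_k^{u,2}$ be the corresponding random boxes from Lemma~\ref{lem:box}. Then
\[
 \sum_{k\le L}\E\bigl[r(x,Q_k(x))\mathbf1\{E_{k,i}\}\bigr]
 =\int_{x_i}^{y_i}\ \sum_{e=1}^2\ \sum_{k\le L:\ 2^{k-1}\ge u-x_i}2^{-k}\,\E\,r(x,B_k^{u,e})\,du.
\]
For fixed $u$ and $e$, the intervals in the inner sum are nested and contain $x_i$. By Lemma~\ref{lem:box}, the integral is at most $24\ln(s+1)|x_i-y_i|$. Summing over $i$ and adding the root term gives $(1+24\ln(s+1))\norm{x-y}_1$.
\end{proof}

\subsection{Flowtree Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove~\eqref{eq:general}; the first claim is the case $\omega=\nu$. Let $S$ be the support of $\omega$.

Define an auxiliary tree as follows. Keep the quadtree nodes $Q$ that meet $S$, and place each at the centroid of $S\cap Q$. The leaf of a point of $S$ is then placed at that point. Attach each $x\in X\setminus S$, as a leaf placed at $x$, to the smallest kept cell that contains it. The length of an edge is the ground distance between the positions of its ends. Let $t$ be the resulting path distance. By the triangle inequality, $t(x,y)\ge\norm{x-y}$ on $X$.

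Each edge $e$ of this tree, of length $w_e$, separates a quadtree node $Q_e$ from the rest of $X$. So any greedy flow $f$ between $\mu$ and $\nu$ satisfies
\[
 \sum_{x,y}f(x,y)\norm{x-y}\le\sum_{x,y}f(x,y)t(x,y)=\sum_ew_e|\mu(Q_e)-\nu(Q_e)|.
\]
Fix optimal flows $f_1$ from $\mu$ to $\omega$ and $f_2$ from $\nu$ to $\omega$, in the ground norm. Together they move at least $|\mu(Q_e)-\omega(Q_e)|+|\nu(Q_e)-\omega(Q_e)|\ge|\mu(Q_e)-\nu(Q_e)|$ mass across $e$. Hence
\begin{equation}\label{eq:reduce}
 \Wmax(\mu,\nu)\le\sum_{x\in X,\,y\in S}\bigl(f_1(x,y)+f_2(x,y)\bigr)\,t(x,y).
\end{equation}

Take distinct $x\in X$ and $y\in S$, and let $h$ be the lowest level at which they share a cell. This cell meets $S$, so it is kept. The path from $x$ up to it visits kept cells $Q_k(x)$ with $k\le h$. By convexity, the centroid of $S\cap Q_k(x)$ is within distance $r(x,Q_k(x))$ of $x$. Bounding each edge by the sum of the distances of its ends from $x$, we see that this path has length at most $2P(x,y)$. The same applies to $y$, so
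\begin{equation}\label{eq:t}
 t(x,y)\le2P(x,y)+2P(y,x).
\end{equation}
Lemma~\ref{lem:pay} gives $\E\,t(x,y)\le\alpha(s)\norm{x-y}_1$. Taking expectations in~\eqref{eq:reduce} proves~\eqref{eq:general}.

Finally, let $\mu^*$ be a nearest neighbor of $\nu$ and let $\mu'$ be Flowtree's answer. Then
\[
 W_1(\mu',\nu)\le\widetilde W_1(\mu',\nu)\le\widetilde W_1(\mu^*,\nu)\le\Wmax(\mu^*,\nu),
\]
and Markov's inequality gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Almost surely $G$ is injective on $X$, so the quadtree on $GX$ is a tree on $X$. Form the auxiliary tree with centroids in the original space and Euclidean edge lengths. Then~\eqref{eq:reduce} still holds. Let
\[
 \kappa(x)=\max_{c\in S\setminus\{x\}}\frac{D\norm{c-x}_2}{\norm{G(c-x)}_1},
\]
where an empty maximum is $0$. The argument for~\eqref{eq:t} now gives
\[
 t(x,y)\le\tfrac2D\bigl(\kappa(x)P(Gx,Gy)+\kappa(y)P(Gy,Gx)\bigr),
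\]
with $P$ defined by the set $GS$. By Lemma~\ref{lem:pay},
\begin{equation}\label{eq:gauss}
 \E[t(x,y)\mid G]\le\tfrac12\alpha(s)\bigl(\kappa(x)+\kappa(y)\bigr)\norm{G(x-y)}_1/D.
\end{equation}

For a Euclidean unit vector $z$, the entries $g_1,\ldots,g_D$ of $Gz$ are independent standard Gaussians. Thus $\E(\norm{Gz}_1/D)^2\le1$. Also $\norm{Gz}_1/D\ge\prod_j|g_j|^{1/D}$, and $\E|g_1|^{-1/2}\le4/\sqrt{2\pi}+\Pr[|g_1|>1]<2$. Hence $\E(D/\norm{Gz}_1)^{D/2}\le2^D$, and so $\E\kappa(x)^{D/2}\le s2^D$. Since $D/2\ge2$,
\[
 \bigl(\E\kappa(x)^2\bigr)^{1/2}\le(s2^D)^{2/D}\le16.
\]
Applying Cauchy--Schwarz to~\eqref{eq:gauss} gives $\E\,t(x,y)\le16\alpha(s)\norm{x-y}_2$. The rest of the proof is unchanged.
\end{proof}

\subsection{Lower Bounds for the Quadtree}

Write $[x]$ for a unit mass at $x$. In the constructions below, $\mu$ and $\nu$ have equal total mass but are not normalized, which does not affect $\Wmin/W_1$. We write $\xi=\mu-\nu$.

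\begin{proof}[Proof of Lemma~\ref{lem:decoy}]
Here $\mu$ and $\nu$ are normalized. Since $\Wmin\le\operatorname{diam}X$, we have $RW_1(\mu,\nu)\le\operatorname{diam}X$. Of two points that realize the diameter, one, say $z$, satisfies $\sum_y\nu(y)\norm{z-y}\ge\frac12\operatorname{diam}X$. Choose $\theta\in[0,1]$ with $\theta\sum_y\nu(y)\norm{z-y}=\frac R2W_1(\mu,\nu)$, and let $\mu'=(1-\theta)\nu+\theta[z]$.

In a greedy flow from $\mu'$ to $\nu$, no leaf other than $z$ sends out mass. So the flow sends $\theta\nu(y)$ from $z$ to each $y\ne z$, at cost $\frac R2W_1(\mu,\nu)$. Integrating the $1$-Lipschitz function $y\mapsto\norm{z-y}$ shows that this cost equals $W_1(\mu',\nu)$. Flowtree prefers $\mu'$ whenever it loses a factor $R$ on $\mu,\nu$.
\end{proof}

The proofs of Theorems~\ref{thm:line} and~\ref{thm:lp}(a) remain valid if points are added to $X$. There one may instead obtain $\mu'$ by moving one point of $\nu$ a suitable distance, so that the whole search instance is uniform.

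\begin{proof}[Proof of Theorem~\ref{thm:line}]
Let $H=\lfloor\log_4(s/3)\rfloor\ge2$ and $M=5\cdot4^H$. For integers $0\le m\le M$, put $F(m)=1$ if $m\bmod5\in\{2,3,4\}$, and $F(m)=0$ otherwise. Let
\[
 \mu=\sum_mF(m)[m],\qquad\nu=\sum_mF(m)[m+\delta].
\]
Then $W_1\le3\cdot4^H\delta$. With probability $\delta$, the fractional part $\theta$ of $\sigma$ lies in $(0,\delta)$. Assume this. A cell $Q=[m+\theta,m'+\theta)$ with integers $0\le m<m'\le M$ then has $\xi(Q)=F(m')-F(m)$.

Fix $0\le q\le H-2$ and let $h=4^q$, so that $h\equiv\pm1\pmod5$. Consider the cells above with $m'=m+4h$. There are at least $5\cdot4^{H-q-1}-1$ of them, and their values of $m$ cycle through all residues modulo $5$. Call such a cell \emph{bad} if $h\equiv1$ and $m\equiv1$, or if $h\equiv-1$ and $m\equiv0$. At least $4^{H-q-1}-1\ge\frac34\cdot4^{H-q-1}$ cells are bad.

In a bad cell, the values $F(m),F(m+h),\ldots,F(m+4h)$ are $0,1,1,1,0$. So its four quarters have $\xi$-values $1,0,0,-1$. A greedy flow does not cross the boundary of the cell or of a middle quarter. It must therefore move one unit from the first quarter to the last, at cost at least $2h$. The bad cell is the smallest cell containing both ends of any such move, so these costs add over all bad cells. Hence $\Wmin\ge(H-1)\cdot\frac38\cdot4^H\ge\frac{H-1}{8\delta}W_1$.
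\end{proof}

The next lemma holds for every tree. We use it here and again in the plane.

\begin{lemma}\label{lem:cross}
Let $f$ be a greedy flow, and partition $X$ into $X^-$ and $X^+$. For a node $J$, let $\phi(J)$ be the net mass that $f$ moves from $J\cap X^-$ to $J\cap X^+$. Then $\phi(J)$ lies between $\xi(J\cap X^-)$ and $-\xi(J\cap X^+)$. For nested nodes $J_1\subseteq\cdots\subseteq J_H$, the total mass moved between $X^-$ and $X^+$ is at least $\sum_{q=2}^H|\phi(J_q)-\phi(J_{q-1})|$.
\end{lemma}

\begin{proof}
Let $e^\pm$ be the net mass moved from $J\cap X^\pm$ to $X\setminus J$. Conservation of mass gives
\[
 \phi(J)=\xi(J\cap X^-)-e^-=-\xi(J\cap X^+)+e^+.
\]
Since $f$ is greedy, $e^-$ and $e^+$ cannot have opposite signs. This proves the first claim. Next, $\phi(J_q)-\phi(J_{q-1})$ is a signed sum of $f$ over the pairs that cross the partition and are contained in $J_q$ but not in $J_{q-1}$. These sets of pairs are disjoint for different $q$.
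\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
We first work in the space where the quadtree is built. Let $K=1000$. Let $u\ne0$ and $v$ lie in a common closed orthant, with $\norm v_1\le K^{-2}\norm u_1$, and put $\lambda=\norm{u+v}_1$. The ground set consists of $a_j=j(u+v)$ and $b_j=a_j+u$ for $1\le j\le s$. Take independent uniform bits $F_j$, and let $\mu=\sum_jF_j[a_j]$ and $\nu=\sum_jF_j[b_j]$.

The polygonal path $a_1,b_1,a_2,b_2,\ldots$ is monotone in every coordinate. So its $\ell_1$ arc length equals $\ell_1$ distance, and each cell meets it in an arc. Call $a_jb_j$ the $j$th \emph{link}, and let $c_j$ be its midpoint. Let $\chi_j$ be the least mass that a greedy flow moves between points on opposite sides of $c_j$ along the path.

Let $H=\Theta(\log s)$ be the largest integer with $K^{2H+1}\le\sqrt s$. For $1\le q\le H$, choose the level $k_q$ with $K^{2q}\lambda\le2^{k_q}<2K^{2q}\lambda$. Then $k_q\le L$. Fix $j\in[s/4,3s/4]$, and let $J_q=Q_{k_q}(c_j)$. Call $q$ \emph{good} if both ends of the arc of $J_q$ lie in the interiors of links, at $\ell_1$ distance between $K^{2q-1}\lambda$ and $K^{2q+1}\lambda/2$ from $c_j$.

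By~\eqref{eq:collide}, a given end is too near with probability at most $1/K$, and too far with probability at most $e^{-K/4}$. At most $K^{2q+1}$ segments $b_ia_{i+1}$ are within range on its side. Each contains the end with probability at most $\norm v_1/2^{k_q}\le K^{-2q-2}$. So $q$ is good with probability at least $1-6/K$. By Markov's inequality, at least $H/2$ values of $q$ are good with probability at least $0.988$.

Fix a tree for which this holds. The ends of the good arcs lie in distinct links. Apply Lemma~\ref{lem:cross}, splitting the path at $c_j$. If a good arc ends in links $l<j<l'$, then
\[
 \xi(J_q\cap X^-)=F_j-F_l,\qquad-\xi(J_q\cap X^+)=F_j-F_{l'}.
\]
So $F_l=F_{l'}$ forces $\phi(J_q)=F_j-F_l$. Group the good values of $q$ into disjoint consecutive pairs. Independently for each pair, with probability $1/8$, the two end bits are $0,0$ for one arc and $1,1$ for the other. Each such pair contributes $1$ to the bound of Lemma~\ref{lem:cross}. Hence, for large $s$, we have $\Pr[\chi_j\ge H/40]\ge0.98$ over the tree and the bits. By Markov's inequality over $j$, we get $\sum_j\chi_j=\Omega(s\log s)$ with probability at least $0.96$.

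Two points with $m$ midpoints between them are at ground distance at least $(m-1)\norm{a_2-a_1}$, and the total mass is at most $s$. Thus, with probability at least $0.96$,
\[
 \Wmin\ge\Bigl(\sum_j\chi_j-s\Bigr)\norm{a_2-a_1}=\Omega(s\log s)\norm{a_2-a_1},
 \qquad W_1\le s\norm{b_1-a_1}.
\]
For (a), take $u=(1/d,\ldots,1/d)$ and $v=K^{-2}e_1$. Then $\norm{a_2-a_1}_p\ge K^{-2}$ and $\norm{b_1-a_1}_p=d^{1/p-1}$. For (b), condition on $G$ and take $u=Ge_1$ and $v=0$. Ground distances are then measured between the preimages $je_1$, so both of these distances equal $1$. In each case, averaging fixes the bits $F_j$.
\end{proof}

\subsection{Lower Bounds for Other Trees}

A set \emph{cuts} a pair of points if it contains exactly one of them. A partition cuts the pair if one of its parts does. Asymptotic notation refers to $s\to\infty$ and is uniform over trees.

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
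Take $s$ independent uniformly random directed edges $(a_j,b_j)$ of the cube. Let $\mu=\sum_j[a_j]$ and $\nu=\sum_j[b_j]$, so that $W_1\le s$. By averaging, it suffices to show that each fixed tree has $\Wmin=\Omega(sd)$ with probability $1-o(1)$.

Process the tree bottom-up. When a node has at least $s^{-1/4}2^d$ unassigned leaves, mark it and assign those leaves to a new part. The leaves that remain at the end form one more part. At most $s^{1/4}$ nodes are marked. By the degree bound, each part has at most $s^{-1/8}2^d$ points. Any pair cut by this partition is cut by a marked node. Each of the following events has probability $1-o(1)$.
\begin{enumerate}
\item \emph{The partition cuts at least $s/400$ of the sampled edges.} A subset $A$ of the cube spans at most $\frac12|A|\log_2|A|$ edges~\cite{Hart}. So each sampled edge is cut with probability at least $(\log_2s)/(8d)\ge1/328$.
\item \emph{The sum of $|\xi(J)|$ over marked nodes is at most $s^{4/5}$.} Each $\xi(J)$ is a sum of $s$ independent mean-zero terms in $[-1,1]$. So the expected sum is at most $s^{1/4}\sqrt s$.
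\item \emph{For all $i\ne j$, $\norm{a_j-b_i}_1\ge d/4$.} By Hoeffding's inequality, each pair fails with probability at most $e^{-d/8}\le s^{-5}$.
\end{enumerate}
On these events, a greedy flow moves at most $s^{4/5}$ mass between different parts. So at least $s/400-s^{4/5}$ mass goes from points $a_j$ to points $b_i$ with $i\ne j$. This costs $\Omega(sd)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $\Lambda=\lceil\log_2s\rceil$ and $R=c\Lambda/\log\Lambda$, for a small constant $c>0$. Let $X$ be the grid of mesh $s^{-10}$ in $[0,1/2]^2$. Suppose that on every pair of support size at most $s$, the random tree loses a factor $R$ with probability at most $0.01$. The same then holds for a random pair independent of the tree. We use scattered points to show that nearby points usually share a small node. We then use this property to force a large loss on a line.

To avoid boundary effects, we sample points on the torus $\mathbb T=(\R/\Z)^2$. We map $\mathbb T$ to $X$ by \emph{folding} each coordinate to its distance from $\Z$ and then rounding to the grid. Folding is $1$-Lipschitz and maps the uniform distribution to the uniform distribution. In both constructions below, with probability $1-o(1)$, the folded points are pairwise at least $s^{-5}$ apart. Rounding then changes their distances by a factor $1+o(1)$. We identify each node with its preimage in $\mathbb T$. For $A\ge1/s$, let $\mathcal P_A$ be the partition of $\mathbb T$ into the maximal nodes of area at most $A$.

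An \emph{$\eta$-edge} is a pair $(a,a+z)$, with $a$ uniform in $\mathbb T$ and $z$ independent and uniform in $[-\eta/2,\eta/2]^2$. Its law is invariant under swapping the two points.

\medskip\noindent\emph{Step 1: short edges are rarely cut.} We claim that for $s^{-1/2}\le\eta\le s^{-1/4}$ and $A\ge(\Lambda^8\eta)^2$,
\begin{equation}\label{eq:rare}
 \Pr[\mathcal P_A\text{ cuts an $\eta$-edge}]\le0.03,
\end{equation}
where the probability is over both the tree and the edge.

Call a node $J$ \emph{big} if $w=\min\{\operatorname{area}J,1-\operatorname{area}J\}$ is at least $\Lambda^{14}\eta^2$. For a big node, choose an integer $m$ with $\frac32w\le(m\eta)^2\le2w$. Then $m\eta\le1$, so $J$ cuts an $m\eta$-edge with probability at least $2w(1-w/(m\eta)^2)\ge2w/3$. Such an edge subdivides into $m$ pairs, each distributed as an $\eta$-edge. So $J$ cuts an $\eta$-edge with probability at least $2w/(3m)\ge\eta\sqrt w/3\ge\Lambda^7\eta^2/3$.

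Let $\beta$ be the probability that some big node cuts an $\eta$-edge. Take $N=\lceil(\Lambda^3\eta)^{-2}\rceil\le s$ independent $\eta$-edges $(a_j,b_j)$. Let $\mu=\sum_j[a_j]$ and $\nu=\sum_j[b_j]$, so that $W_1\le N\eta$.

Condition on the tree and on the $j$th edge, and suppose a big node $J$ cuts this edge. Each other edge is cut by $J$ independently with probability at least $\Lambda/(3N)$, and then adds a uniform sign to $\xi(J)$. The number of these signs tends to infinity in probability. So with probability $\frac12-o(1)$, the sign of $\xi(J)$ is opposite to the contribution of the $j$th edge. In that case no greedy flow moves mass from $a_j$ to $b_j$, and we call $j$ \emph{blocked}. Also, with probability $1-O(N\Lambda^4\eta^2)=1-o(1)$, every $b_i$ with $i\ne j$ is at distance at least $\Lambda^2\eta$ from $a_j$ after folding. In that case we call $j$ \emph{isolated}.

Let $Y$ be the fraction of indices that are blocked and isolated. Then $\E Y\ge\beta/2-o(1)$. Outside an event of probability $o(1)$, we have $\Wmin\ge(1-o(1))Y\Lambda^2W_1$. Since $R\le\Lambda$, our assumption gives $\Pr[Y\ge2/\Lambda]\le0.01+o(1)$. Hence $\E Y\le0.01+o(1)$ and $\beta\le0.02+o(1)$.

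Now suppose $\mathcal P_A$ cuts an edge. The lowest common ancestor of its ends has area greater than $A$. As the tree is binary, both children of this ancestor cut the edge, and one has area greater than $A/2\ge\Lambda^{14}\eta^2$. Either this child is big, or its complement has area less than $\Lambda^{14}\eta^2$. Nodes of the second kind form a chain, so the probability that any of them cuts the edge is at most $2\Lambda^{14}\eta^2=o(1)$. This proves~\eqref{eq:rare}.

\medskip\noindent\emph{Step 2: the tree along a random line.} Let $M=\lfloor s^{1/4}\rfloor$ and $\eta_0=s^{-1/2}$. Take an $\eta_0$-edge $(p_0,p_0+z)$, and put $p_i=p_0+iz$ for $0\le i\le M$. With probability $1-o(1)$, this segment meets no fold line, and folding is an isometry on it. Call $(p_i,p_{i+1})$ \emph{link $i$}.

Let $m_q=\Lambda^{11q}$, and let $H=\Theta(\Lambda/\log\Lambda)$ be the largest integer with $m_H\le\sqrt M$. A \emph{$q$-part} is a part of $\mathcal P_{(m_q\eta_0)^2}$. Let $J_q(j)$ be the $q$-part containing $p_j$, and write $|J|$ for the number of points $p_i$ in $J$. The pair $(p_j,p_{j+m})$ is an $|m|\eta_0$-edge. The bound on the area of a $q$-part and~\eqref{eq:rare} therefore give
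\begin{equation}\label{eq:two}
\begin{aligned}
 \Pr[p_{j+m}\in J_q(j)]&\le m_q^2/m^2&&\text{for }m\ne0,\\
 \Pr[p_{j+m}\notin J_q(j)]&\le0.03&&\text{for }1\le m\le m_q/\Lambda^8.
\end{aligned}
\end{equation}

Fix $2\le q\le H$, and choose an integer $j$ uniformly from $[M/4,3M/4]$. Write $J=J_{q-1}(j)$ and $J'=J_q(j)$, so that $J\subseteq J'$. Call $(j,q)$ \emph{good} if the following hold.
\begin{enumerate}
\item[(i)] $p_{j+1}\in J$, and $p_0,p_M\notin J'$.
\item[(ii)] $|J|\le\Lambda m_{q-1}$ and $|J'|\ge\frac12\Lambda^3m_{q-1}$.
\item[(iii)] Of the links $i<j$ cut by $J'$, at most three quarters are cut by $J$. The same holds for the links $i>j$.
\end{enumerate}
By~\eqref{eq:two}, condition (i) fails with probability at most $0.03+o(1)$. The first line of~\eqref{eq:two} gives $\E|J|\le5m_{q-1}$. The second shows that in expectation at most a $0.03$ fraction of the $\Lambda^3m_{q-1}$ points after $p_j$ lie outside $J'$. By Markov's inequality, (ii) fails with probability at most $5/\Lambda+0.06$.

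For (iii), fix the tree, the line and a $q$-part $J'$. Let $b(j)$ count the links $i<j$ cut by $J'$. Say that a $(q-1)$-part inside $J'$ \emph{dominates at $j$} if it cuts more than $\frac34b(j)$ of these links. This requires $b(j)\ge1$. A link cut by $J'$ is cut by exactly one $(q-1)$-part inside $J'$. So if distinct parts dominate at $j_1\le j_2$, then $\frac34b(j_1)<\frac14b(j_2)$. It follows that at most $1+\log_3M$ parts ever dominate. The same argument applies to the links $i>j$.

At most $2(M+1)/(\Lambda^3m_{q-1})$ of the $q$-parts are large enough to satisfy (ii). Each contains $O(\Lambda)$ parts that dominate somewhere on either side. So the number of $j$ that satisfy (ii) and violate (iii) is at most
\[
 \frac{2(M+1)}{\Lambda^3m_{q-1}}\cdot O(\Lambda)\cdot\Lambda m_{q-1}=O(M/\Lambda).
\]
Altogether, $(j,q)$ is good with probability at least $0.9$.

\medskip\noindent\emph{Step 3: random masses on the line.} Let $F_0,\ldots,F_{M-1}$ be independent standard Gaussians. Let $\mu$ and $\nu$ be the positive and negative parts of $\xi=\sum_iF_i([p_i]-[p_{i+1}])$. Since $\E|F_i|<1$, with probability $1-o(1)$ we have $W_1\le M\norm z_2$.

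Fix the tree, the line and a good pair $(j,q)$. For $I\in\{J,J'\}$, let
\[
 Z^-(I)=\sum_{i<j}F_i\bigl(\mathbf1_I(p_i)-\mathbf1_I(p_{i+1})\bigr),\qquad
 Z^+(I)=-\sum_{i>j}F_i\bigl(\mathbf1_I(p_i)-\mathbf1_I(p_{i+1})\bigr).
\]
Apply Lemma~\ref{lem:cross}, splitting the line at link $j$. Since $p_j,p_{j+1}\in I$, the value $\phi(I)-F_j$ lies between $Z^-(I)$ and $Z^+(I)$.

The variances $V$ of $Z^-(J)$ and $V'$ of $Z^-(J')$ count the links $i<j$ cut by $J$ and by $J'$. By (i), $V'\ge1$. The covariance counts the links $i<j$ cut by both. By (iii) it is at most $\min\{V,\frac34V'\}\le\frac{\sqrt3}2\sqrt{VV'}$. Centered jointly Gaussian variables $g,g'$ with correlation $\rho$ satisfy $\Pr[g\le0<g']=\arccos(\rho)/2\pi$. With $\epsilon=10^{-3}$, this gives
\[
 \Pr\bigl[Z^-(J)\le0,\ Z^-(J')\ge\epsilon\bigr]\ge\tfrac1{12}-\epsilon,
\]
which also holds if $V=0$. The same bound holds for $Z^+$, which is independent of $Z^-$. Let $\mathcal E_{j,q}$ be the event that both of these events occur, or that both occur with $F$ replaced by $-F$. It has probability at least $2(\frac1{12}-\epsilon)^2>0.0135$. On $\mathcal E_{j,q}$, every greedy flow has $|\phi(J')-\phi(J)|\ge\epsilon$.

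Let $Y'$ be the fraction of pairs $(j,q)$ that are good and for which $\mathcal E_{j,q}$ occurs. Then $\E Y'\ge0.9\cdot0.0135>0.012$, so $\Pr[Y'\ge0.001]\ge0.011$. The cost of a flow along the line is $\norm z_2$ times the sum, over all links, of the mass crossing the link. When $Y'\ge0.001$, Lemma~\ref{lem:cross} for the chains $J_1(j)\subseteq\cdots\subseteq J_H(j)$ shows that this cost is $\Omega(MH\norm z_2)$ for every greedy flow.

So Flowtree loses a factor $\Omega(H)$ with probability at least $0.011-o(1)$. For small $c$ and large $s$, this contradicts our assumption.
\end{proof}

\end{document}
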